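\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fin}{\mathcal{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\inv}{^{-1}}

\begin{document}
\title{A uniform nilpotent IP polynomial multiple recurrence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the lower bound in Zorin-Kranich's nilpotent IP polynomial multiple recurrence theorem can be chosen independently of the measure-preserving system and of the IP set, and that it depends on the recurrent set only through its measure.
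The main tools are a Hales--Jewett theorem for cosets in compact groups and a multiple recurrence theorem for groups of IP-polynomials that need not be finitely generated.
\end{abstract}
\maketitle

\section{Introduction}
Furstenberg's multiple recurrence theorem \cite{Fur77} holds with a lower bound that depends only on the measure of the set and on the length of the progression.
The polynomial theorem of Bergelson and Leibman \cite{BL96} is uniform in a similar way, see \cite{BHMP00}.
So is linear multiple recurrence along IP sets, by the work of Furstenberg and Katznelson \cite{FK85,FK91}.

Less is known for polynomials along IP sets.
Single recurrence holds with the optimal bound \cite{BFM96,BHM06}.
Multiple recurrence was proved for commuting transformations by Bergelson and McCutcheon \cite{BM00}, for commuting FVIP systems by McCutcheon \cite{McC05}, and for nilpotent groups by Zorin-Kranich \cite[Theorem 5.32]{ZK14}.
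These three theorems say that a certain IP-limit is positive, and their lower bounds depend on the system, on the set, and on the IP set.
The lack of uniformity in the nilpotent case is pointed out in \cite[\S5.7]{ZK14}.
Recently Bergelson and Zelada \cite[Appendix A]{BZ26} obtained a quantitative form of the commutative theorem assuming the density polynomial Hales--Jewett conjecture \cite{Ber96}.
That conjecture remains open, see \cite{Zel26,Far26}.

We prove a uniform bound unconditionally and in the full generality of \cite{ZK14}.
Our main result, Theorem~\ref{thm:main}, bounds the limit in \cite[Theorem 5.32]{ZK14} from below in terms of five numbers: the measure of the set, the number of polynomial expressions, the number of variables, and the degree and Hirsch length of the FVIP group.
Here is a concrete case.
Groups act on spaces on the right and on functions on the left, and a subset of $\Z^m$ is IP* if it meets the set of finite sums of every sequence.

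\begin{theorem}\label{thm:intro}
Let $\delta>0$, $s\geq1$, and let $q_{i,j}\colon\Z^m\to\Z$, $1\leq i\leq l$, $1\leq j\leq t$, be admissible generalized polynomials \cite[Definition 4.24]{ZK14}.
There is $c>0$ with the following property.
If invertible measure-preserving transformations $T_1,\dots,T_l$ of a probability space $(X,\mu)$ generate a nilpotent group of class at most $s$ and $\mu(A)\geq\delta$, then the set
\[
\Big\{n\in\Z^m:\mu\Big(A\cap\bigcap_{j=1}^tA\big(T_1^{q_{1,j}(n)}\cdots T_l^{q_{l,j}(n)}\big)\inv\Big)>c\Big\}
\]
is IP*.
For ordinary polynomials that vanish at $0$, the constant depends only on $\delta,s,l,m,t$ and the largest degree.
\end{theorem}

In \cite[Theorem 1.1]{ZK14} the threshold $c$ is $0$.
As far as we know, Theorem~\ref{thm:intro} is new already for commuting transformations and ordinary polynomials.

The usual compactness argument does not yield this result, because a limit of FVIP groups is not finitely generated.
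For the polynomial $n^2$, say, the cross terms $n_in_j$ become linearly independent in the limit.
We therefore first prove a recurrence theorem without finite generation, Theorem~\ref{thm:chain}.
It assumes only a chain condition on the $\sigma$-algebras of rigid sets of the given system, and this condition survives the limit.

The Furstenberg--Katznelson method needs such information for all relative squares of the system, in order to decide for every polynomial whether it is compact or mixing on an extension.
We avoid this by showing that multiple recurrence lifts to every extension with homogeneous fibers, however the polynomials act on it.
The lifting rests on a Hales--Jewett theorem for cosets, Theorem~\ref{thm:hj}, and on the linear density Hales--Jewett theorem.
The induction over factors follows \cite{FK85,BM00,ZK14}.
The use of non-normal subgroups whose conjugates have independent $\sigma$-algebras goes back to Leibman \cite{Lei98}.
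No result of \cite[\S5]{ZK14} is used.

Our constant is not explicit.
We do not remove its dependence on the Hirsch length, and we do not obtain recurrence along finite IP sets of bounded size.
For commuting transformations both are predicted by the density polynomial Hales--Jewett conjecture.

\section{Polynomial mappings along an ultrafilter}\label{sec:poly}
In this section we describe IP-polynomials as germs along an ultrafilter.
This saves us from passing to sub-IP-rings.

Let $\Fin$ be the set of non-empty finite subsets of $\{1,2,\dots\}$, and let $[n]=\{1,\dots,n\}$.
We write $\beta<\alpha$ if $\max\beta<\min\alpha$, and $\alpha>n$ if $\min\alpha>n$.
For a sequence $\vec\alpha=(\alpha_1,\alpha_2,\dots)$ put $\alpha_\xi=\bigcup_{i\in\xi}\alpha_i$.
An \emph{IP-ring} is a set $\{\alpha_\xi:\xi\in\Fin\}$ with $\alpha_1<\alpha_2<\cdots$.
We call an ultrafilter $p$ on $\Fin$ \emph{idempotent} if it contains all sets $\{\alpha:\alpha>n\}$ and limits along $p$ satisfy $\lim_\beta\lim_\alpha u(\beta\cup\alpha)=\lim_\alpha u(\alpha)$ for bounded $u$.
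Every IP-ring belongs to such an ultrafilter, see \cite{HS12}.

Fix an idempotent $p$.
All limits over $\Fin$, and the abbreviation ``a.e.'' applied to elements of $\Fin$, refer to $p$.
In several variables both are iterated, with the first variable outermost.
For bounded $u$ and $\xi_1<\dots<\xi_m$, idempotence gives
\begin{equation}\label{eq:subst}
\lim_{\vec\alpha}u(\alpha_{\xi_1},\dots,\alpha_{\xi_m})=\lim_{\vec\alpha}u(\alpha_1,\dots,\alpha_m).
\end{equation}

\subsection{VIP groups}
Let $G$ be a group with a filtration $G=G_0=G_1\geq\dots\geq G_{d+1}=\{1\}$, where $[G_i,G_j]\subset G_{i+j}$.
A \emph{germ} is a map $\Fin\to G$ modulo equality a.e.
Germs form a nilpotent group that contains $G$ as the constants.
Define
\[
g^\beta(\alpha)=g(\beta\cup\alpha)g(\beta)\inv,\qquad D_\beta g=g\inv g^\beta.
\]
Two representatives of $g$ give the same germ $g^\beta$ for a.e.\ $\beta$.
We have
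\begin{equation}\label{eq:shift}
(gh)^\beta=g^\beta\, g(\beta)h^\beta g(\beta)\inv,\qquad (g^\beta)^{\beta'}=g^{\beta\cup\beta'}.
\end{equation}

\begin{definition}
A \emph{VIP group of degree at most $d$} over $G$ is a group $F$ of germs with normal subgroups $F=F_0\geq\dots\geq F_d=\{1\}$ such that, for $j<d$, $g\in F_j$ and $b\in G$,
\[
g(\alpha)\in G_{j+1}\text{ for a.e.\ }\alpha,\qquad bgb\inv\in gF_{j+1},\qquad g^\beta\in gF_{j+1}\text{ for a.e.\ }\beta.
\]
An \emph{FVIP group} is a finitely generated VIP group.
The \emph{level} $l(g)$ is the largest $j\leq d$ with $g\in F_j$.
\end{definition}

By \cite[Corollary 2.9 and \S2.1]{ZK14}, the germs of a VIP group in the sense of that article form a VIP group in our sense.
Passing to germs does not increase the Hirsch length.
Only derivatives at $\alpha>\beta$ matter here, as in the variant of the definition used in \cite{BR26}.
For a subgroup $N\leq G$, the germs in $F_j$ with values in $N$ form a VIP group over $N$.

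From now on $F$ is a VIP group.

\begin{lemma}\label{lem:fixed}
Let $G$ act on a set on the left and let $g\in F$.
If $g(\alpha)u=u'$ for a.e.\ $\alpha$, then $u'=u$.
\end{lemma}
\begin{proof}
Use descending induction on $l(g)$, the case $g=1$ being trivial.
For a.e.\ $(\beta,\alpha)$ we have $g(\alpha)D_\beta g(\alpha)u'=g(\beta\cup\alpha)u=u'=g(\alpha)u$.
Hence $D_\beta g(\alpha)u'=u$, and the induction hypothesis applies to $D_\beta g$.
\end{proof}

We need a similar statement for germ-valued polynomials.
Fix representatives of the members of $F$ and put $g(\emptyset)=1$.

\begin{lemma}\label{lem:constant}
Let $W$ be a group word in the letters $g(\alpha_\xi)$ and $g(\alpha_\xi\cup\alpha)$, where $g\in F$ and $\xi\subset[n]$.
Regard $W(\alpha_1,\dots,\alpha_n)$ as a germ in $\alpha$.
For a.e.\ $(\alpha_1,\dots,\alpha_{n-1})$ the following holds.
If a left coset $uH$ of a group of germs contains $W(\alpha_1,\dots,\alpha_n)$ for a.e.\ $\alpha_n$, then it contains $W(\alpha_1,\dots,\alpha_{n-1},\emptyset)$.
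\end{lemma}
\begin{proof}
We use Host--Kra cubes \cite{HK18}.
Let $C^k_j$ be the group of $G$-valued functions on the subsets of $[k]$ generated by the functions that equal some $b\in G_{j+|\zeta_0|}$ on $\{\zeta:\zeta\supset\zeta_0\}$ and $1$ elsewhere.
The group $C^{k-1}_{j+1}$ is normal in $C^{k-1}_j$, and opposite faces of each generator of $C^k_j$ agree modulo $C^{k-1}_{j+1}$.
Hence $\zeta\mapsto q(\zeta)\inv q(\zeta\cup\{k\})$ lies in $C^{k-1}_{j+1}$ for all $q\in C^k_j$.
Iterating this $d+1$ times shows that for $q\in C^{d+1}_0$ the value $q(\emptyset)$ is a fixed word in the other values of $q$.

If $g\in F_j$, then $\zeta\mapsto g(\alpha_\zeta)$ lies in $C^k_j$ for a.e.\ $\vec\alpha$.
This follows by induction on $k$ from $g(\alpha_1\cup\alpha_\zeta)=g(\alpha_\zeta)D_{\alpha_1}g(\alpha_\zeta)g(\alpha_1)$.
Faces of cubes are cubes.
So, for a.e.\ $(\alpha_1,\dots,\alpha_{n-1},\beta_1,\dots,\beta_{d+1},\alpha)$, the function
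\[
\zeta\mapsto W(\alpha_1,\dots,\alpha_{n-1},\beta_\zeta)(\alpha)
\]
lies in $C^{d+1}_0$, and so does its product with the constant $u(\alpha)\inv$.
Thus the germ $u\inv W(\alpha_1,\dots,\alpha_{n-1},\emptyset)$ is a word in the germs $u\inv W(\alpha_1,\dots,\alpha_{n-1},\beta_\zeta)$, $\zeta\neq\emptyset$.
These lie in $H$ for a.e.\ $\vec\beta$.
\end{proof}

\subsection{Polynomial expressions}\label{sec:expr}
Let $\bG^{(n)}$ and $\bF^{(n)}$ be the groups of functions of $(\alpha_1,\dots,\alpha_n)$ with values in $G$ and $F$, respectively, modulo equality a.e.
Their unions over $n$ are denoted by $\bG$ and $\bF$, and $\bF_j$ consists of the functions with values in $F_j$.
For $g\in\bF^{(n)}$ and $\xi>n$ define $g[\xi]\in\bG$ and $g^{[\xi]}\in\bF$ by
\[
g[\xi](\vec\alpha)=g(\alpha_1,\dots,\alpha_n)(\alpha_\xi),\qquad g^{[\xi]}(\vec\alpha)=g(\alpha_1,\dots,\alpha_n)^{\alpha_\xi}.
\]
Put $g[\emptyset]=1$ and $g^{[\emptyset]}=g$.
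By \eqref{eq:subst}, for each $\xi>n$ the map $g\mapsto g[\xi]$ is a well-defined injective homomorphism on $\bF^{(n)}$.
If $g\in\bF^{(n)}\cap\bF_j$, $b\in\bG^{(n)}$ and $\xi>\eta>n$, then
\begin{equation}\label{eq:rules}
bgb\inv,\ g^{[\eta]}\in g\bF_{j+1},\qquad (bgb\inv)[\xi]=b\,g[\xi]\,b\inv,\qquad g[\eta\cup\xi]=g^{[\eta]}[\xi]\,g[\eta].
\end{equation}

The \emph{polynomial expressions} in $m$ variables, denoted $F^{\otimes m}$ in \cite{ZK14}, are given by
\[
\Gamma_0=\{1\},\qquad \Gamma_m=\big\{w[\{m\}]\,S:w\in\bF^{(m-1)},\ S\in\Gamma_{m-1}\big\}.
\]
By \eqref{eq:rules} these are groups, and their union $\Gamma$ contains all elements $g[\xi]$.
Consequently, for $S\in\Gamma_m$ and $\xi_1<\dots<\xi_m$, the function $S[\vec\xi]=S(\alpha_{\xi_1},\dots,\alpha_{\xi_m})$ belongs to $\Gamma$.

\section{Multiple recurrence for cosets}
In this section we prove a Hales--Jewett theorem that treats a whole coset of colorings at once.
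For a coset with one element it is the nilpotent Hales--Jewett theorem of Bergelson and Leibman \cite{BL03} in the form of \cite[\S3]{ZK14}.

\subsection{PET induction}
We use the standard ordering from \cite{Ber87,BL96}.
The \emph{weight} of a finite set $\calA\subset F$ is $(w_0,\dots,w_{d-1})$, where $w_j$ counts the non-trivial cosets in $F_j/F_{j+1}$ that meet $\calA$.
Weights are well-ordered lexicographically.
This definition and the next lemma apply equally to $\bF$.

\begin{lemma}\label{lem:pet}
Let $h$ have maximal level in $\calA\setminus\{1\}$.
Every finite subset of $\bigcup_{g\in\calA\setminus\{1\}}h\inv gF_{l(g)+1}$ has smaller weight than $\calA$.
\end{lemma}
\begin{proof}
At levels $j<l(h)$ we have $h\in F_{j+1}$, so no new coset appears.
At level $l(h)$ the cosets are translated by $h\inv$, and one of them becomes trivial.
\end{proof}

\subsection{Hales--Jewett for cosets}
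Below, $\Omega$ is a compact group with a bi-invariant metric $\rho$, and its finite powers carry the maximum metric.
A \emph{coset} is a non-empty subset of a group that is closed under $(u,v,w)\mapsto uv\inv w$.

\begin{theorem}\label{thm:hj}
For every finite $\calA\subset\bF^{(n)}$, every $\Omega$ and every $\epsilon>0$ there is a finite set $\calL$ of pairs $(s,\xi)\in\Gamma\times\Fin$, $\xi>n$, with the following property.
For every coset $M\subset\Omega^\Gamma$ there is $(s,\xi)\in\calL$ such that for every $u\in M$ some $u'\in M$ satisfies
\[
\rho\big(u'(sg[\xi]),u(s)\big)<\epsilon\quad\text{for all }g\in\calA\cup\{1\}.
\]
\end{theorem}

Let $T\subset\Gamma$ be finite and $y\in\Gamma$.
Applying the theorem to $\Omega^T$ and the coset of all maps $\gamma\mapsto(u(y\gamma\tau))_{\tau\in T}$, $u\in M$, we can replace its last line by
\begin{equation}\label{eq:window}
\rho\big(u'(ysg[\xi]\tau),u(ys\tau)\big)<\epsilon\quad\text{for all }g\in\calA\cup\{1\},\ \tau\in T.
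\end{equation}
Here $\calL$ depends on $T$ but not on $y$.

\begin{proof}
We follow the color focusing scheme of \cite{BL99} and \cite[Theorem 3.3]{ZK14}, but finish with Ramsey's theorem and the coset operation.
Induct on the weight of $\calA$, for all $n,\Omega,\epsilon$ simultaneously.
We may assume that $1\notin\calA$ and that $\calA$ is non-empty.
Let $h\in\calA$ have maximal level.
Divide the non-empty subsets of $\Omega\times\Omega^\calA$ into finitely many classes of Hausdorff diameter less than $\epsilon/10$.
Choose $q$ such that every coloring of the pairs from $\{0,\dots,q\}$ by these classes has a monochrome triangle.

Put $n_0=n$ and $B_1=\{1\}$.
Suppose that $n_{l-1}$ and a finite set $B_l\subset\Gamma_{n_{l-1}}$ are given.
Let
\[
\calA_l=\{bh\inv g^{[\eta]}b\inv\},\qquad T_l=\{b\,g[\eta]\},
\]
where $b\in B_l$, $g\in\calA$, and $\eta\subset(n,n_{l-1}]$ may be empty.
By \eqref{eq:rules} and Lemma~\ref{lem:pet} the induction hypothesis applies to $\calA_l\subset\bF^{(n_{l-1})}$.
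Let $\calL_l$ be the set that it provides for \eqref{eq:window}, with $T_l$ and $\epsilon/(10q)$.
Put
\[
B_{l+1}=\{\sigma b\,h[\xi]\inv:(\sigma,\xi)\in\calL_l,\ b\in B_l\}.
\]
Choose $n_l>n_{l-1}$ such that $B_{l+1}\subset\Gamma_{n_l}$ and $\xi\subset[n_l]$ for all $(\sigma,\xi)\in\calL_l$.
We do this for $l=1,\dots,q$.

Now let $M$ be given and put $y_q=1$.
For $l=q,\dots,1$ choose $(\sigma_l,\xi_l)\in\calL_l$ according to \eqref{eq:window} with $y=y_l$, and put $y_{l-1}=y_l\sigma_l$.
Define
\[
b_1=1,\qquad b_{l+1}=\sigma_lb_l\,h[\xi_l]\inv\in B_{l+1},\qquad s_l=y_lb_{l+1}\quad(0\leq l\leq q).
\]
By \eqref{eq:rules},
\[
y_l\sigma_l\,(b_lh\inv g^{[\eta]}b_l\inv)[\xi_l]\,b_lg[\eta]=s_lg[\eta\cup\xi_l],\qquad y_l\sigma_l\,b_lg[\eta]=s_{l-1}g[\eta].
\]
Write $\xi_{jl}=\xi_{j+1}\cup\dots\cup\xi_l$ for $j<l$.
Using \eqref{eq:window} at the steps $j+1,\dots,l$ in turn, we find for every $u\in M$ some $u'\in M$ with
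\begin{equation}\label{eq:focus}
\rho\big(u'(s_lg[\eta\cup\xi_{jl}]),u(s_jg[\eta])\big)<\epsilon/10\quad\text{for all }g\in\calA,\ \eta\subset(n,n_j].
\end{equation}

Consider the cosets
\[
R_{jl}=\big\{\big(u(s_l),(u(s_lg[\xi_{jl}]))_{g\in\calA}\big):u\in M\big\}.
\]
There are $i<j<l$ such that $R_{ij}$, $R_{jl}$ and $R_{il}$ belong to the same class.
Let $u\in M$, and let $(a,\vec a)$ be the corresponding element of $R_{ij}$, so that $a=u(s_j)$.
Take $u'$ from \eqref{eq:focus} and put $w=u'(s_l)$.
The choice $\eta=\emptyset$ shows that $(w,a,\dots,a)$ is within $\epsilon/10$ of $R_{jl}$.
The choice $\eta=\xi_{ij}$ shows that $(w,\vec a)$ is within $\epsilon/10$ of $R_{il}$.
Both points are therefore within $\epsilon/5$ of the coset $R_{ij}$, and
\[
(a,a,\dots,a)=(a,\vec a)\,(w,\vec a)\inv\,(w,a,\dots,a)
\]
is within $2\epsilon/5$ of it.
So $(s_j,\xi_{ij})$ has the required property.
This pair belongs to a finite set that does not depend on $M$.
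\end{proof}

\begin{theorem}\label{thm:multi-hj}
For all $S_0,\dots,S_t\in\Gamma_m$, every $\Omega$ and every $\epsilon>0$ there is a finite set $\calL$ of pairs $(s,\vec\xi)$, with $s\in\Gamma$ and $\xi_1<\dots<\xi_m$, with the following property.
For every coset $M\subset\Omega^\Gamma$ there is $(s,\vec\xi)\in\calL$ such that for every $u\in M$ some $u'\in M$ satisfies $\rho(u'(sS_i[\vec\xi]),u(s))<\epsilon$ for all $i$.
\end{theorem}
\begin{proof}
Induct on $m$, the case $m=0$ being trivial.
Write $S_i=w_i[\{m\}]S_i'$, and let $\calL'$ work for the $S_i'$ and $\epsilon/2$.
For $(s,\vec\xi)\in\calL'$ put $w_{i,\vec\xi}=w_i(\alpha_{\xi_1},\dots,\alpha_{\xi_{m-1}})\in\bF$.
Apply \eqref{eq:window}, with $y=1$, $\epsilon/2$ and a sufficiently large $n$, to the finite sets
\[
\calA=\{sw_{i,\vec\xi}\,s\inv\},\qquad T=\{sS_i'[\vec\xi]\}.
\]
Given $M$, this provides a pair $(\sigma,\xi_m)$.
Then choose $(s,\vec\xi)\in\calL'$ for the coset $\{u(\sigma\,\cdot):u\in M\}$.
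For each $u\in M$ we obtain first $u'\in M$ and then $u''\in M$ such that, for all $i$,
\[
\rho\big(u'(\sigma sS_i'[\vec\xi]),u(\sigma s)\big)<\epsilon/2,\qquad
\rho\big(u''(\sigma sw_{i,\vec\xi}[\xi_m]S_i'[\vec\xi]),u'(\sigma sS_i'[\vec\xi])\big)<\epsilon/2.
\]
Since $w_{i,\vec\xi}[\xi_m]S_i'[\vec\xi]=S_i[\vec\xi,\xi_m]$, the pair $(\sigma s,(\vec\xi,\xi_m))$ works.
\end{proof}

\subsection{A bound independent of the dimension}
The density Hales--Jewett theorem \cite{FK91} states that, for $\theta>0$ and $\ell$ large in terms of $\theta$ and $t$, every subset of $\{0,\dots,t\}^\ell$ of density at least $\theta$ contains a combinatorial line.
We use it as a removal lemma for groups, compare \cite{Sze10}.
The point of the next statement is that $\kappa$ does not depend on $k$ or $\psi$.

\begin{corollary}\label{cor:haar}
For $\delta>0$ and $t\geq1$ there is $\kappa=\kappa(\delta,t)>0$ with the following property.
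Let $S_0=1,S_1,\dots,S_t\in\Gamma_m$, and let $\psi\colon\R^k\to[0,1]$ be continuous.
Then there is a finite set $\calL$ of pairs $(s,\vec\xi)$ such that the following holds for $Q=\{sS_i[\vec\xi]:(s,\vec\xi)\in\calL,\ 0\leq i\leq t\}$.

Suppose that a closed subgroup $M\leq O(k)^Q$, with Haar probability measure $du$, and vectors $v_\gamma$ in the unit ball satisfy $\int_M\psi(u(\gamma)v_\gamma)\,du\geq\delta$ for all $\gamma\in Q$.
Then for some $(s,\vec\xi)\in\calL$ the elements $\gamma_i=sS_i[\vec\xi]$ satisfy
\[
\int_M\prod_{i=0}^t\psi(u(\gamma_i)v_{\gamma_i})\,du\geq\kappa.
\]
\end{corollary}
\begin{proof}
Take $\ell$ for the density $\delta/8$, and put $2\kappa=(\delta/8)(\delta/4)^{t+1}(t+2)^{-\ell}$.
Suppose that $[0,1]$-valued random variables $Z_w$, $w\in\{0,\dots,t\}^\ell$, have means at least $\delta/2$.
Then $\{w:Z_w\geq\delta/4\}$ has density at least $\delta/8$ with probability at least $\delta/8$.
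Hence, for some combinatorial line, the product of the $Z_w$ along the line has mean at least $2\kappa$.

Choose $0<\epsilon<1$ such that on the unit ball $\psi$ varies by at most $\kappa/(t+1)$ over distances at most $(2\ell+1)\epsilon$.
Equip $O(k)$ with the operator norm.
Given $M$ and $(v_\gamma)$, there is a coloring $\chi\colon Q\to\Z/a\Z$, with $a$ depending only on $k$ and $\epsilon$, such that the color of $\gamma$ determines $v_\gamma$ up to distance $\epsilon$ and $\{u(\gamma):u\in M\}$ up to Hausdorff distance $\epsilon$.
Take $\calL$ from Theorem~\ref{thm:multi-hj} for $\Omega=O(k)\times\Z/a\Z$, with the discrete metric on the second factor.
Apply that theorem to the coset $\{(u,\chi):u\in M\}$, extended by a constant outside $Q$.
We obtain $\gamma_0,\dots,\gamma_t$ of one color such that the group
\[
H=\{(u(\gamma_i))_i:u\in M\}\leq O(k)^{t+1}
\]
passes within $\epsilon$ of $(h_0,\dots,h_0)$ for every $h\in H$.
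Since the colors agree, it passes within $2\epsilon$ of $(h_i,\dots,h_i)$ for every $h\in H$ and every $i$.

Let $h^{(1)},\dots,h^{(\ell)}$ be independent Haar distributed elements of $H$, and put
\[
U_w=h^{(1)}_{w_1}\cdots h^{(\ell)}_{w_\ell},\qquad Z_w=\psi(U_wv_{\gamma_0}).
\]
Along a combinatorial line $(w(i))_i$ the tuple $(U_{w(i)})_i$ is a product of $\ell$ independent factors.
Each variable position contributes a Haar distributed element of $H$, and each constant position contributes a diagonal tuple within $2\epsilon$ of $H$.
Condition on the diagonal tuples and replace them by nearby elements of $H$.
The product then becomes Haar distributed in $H$ and moves by at most $2\ell\epsilon$.
So the mean of $\prod_iZ_{w(i)}$ is within $\kappa$ of the integral in the conclusion.
Every word lies on a line, and the same comparison shows that each $Z_w$ has mean at least $\delta-\kappa\geq\delta/2$.
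The first paragraph finishes the proof.
\end{proof}

\section{Rigid vectors}
In this section we collect the Hilbert space facts that we need.
All Hilbert spaces are real.

For a germ $g$ of orthogonal operators let $P_g$ be the weak limit of $g(\alpha)$.
A vector $v$ is \emph{$g$-rigid} if $\lim_\alpha\|g(\alpha)v-v\|=0$, which is equivalent to $P_gv=v$.
The germs for which $v$ is rigid form a group.

We use the van der Corput lemma in the following form, cf.\ \cite[Lemma 5.3]{FK85}: a bounded family with $\lim_\beta\lim_\alpha\langle v_{\beta\cup\alpha},v_\alpha\rangle=0$ tends weakly to $0$.
Indeed, by \eqref{eq:subst} its weak limit is also that of $\frac1n\sum_{i\leq n}v_{\alpha_i\cup\dots\cup\alpha_n}$, and the squared norm of this average has limit $O(1/n)$.

\begin{lemma}\label{lem:linear}
If $P_{D_\beta g}=0$ for a.e.\ $\beta$, then $P_g=0$.
If $P_{D_\beta g}=1$ for a.e.\ $\beta$, then $P_g$ is an orthogonal projection.
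\end{lemma}
\begin{proof}
We have $g(\beta\cup\alpha)v=g(\alpha)D_\beta g(\alpha)g(\beta)v$.
In the first case the van der Corput lemma applies to $g(\alpha)v$.
In the second case we take weak limits in $\alpha$ and then in $\beta$, and find that the contraction $P_g$ is idempotent.
\end{proof}

The next result is \cite[Theorem 4.2]{ZK14}, which extends \cite{BFM96,BHM06}.
We include a proof for germs.

\begin{theorem}\label{thm:proj}
Let $F$ be an FVIP group and let $G$ act orthogonally on $\calH$.
Then the $P_g$, $g\in F$, are commuting orthogonal projections.
\end{theorem}
\begin{proof}
We prove this for $g\in F_j$ by descending induction on $j$.
Assume it for $F_{j+1}$.
For $K\leq F_{j+1}$ let $\calH_K$ consist of the vectors fixed by all $P_g$, $g\in K$, and annihilated by all $P_g$, $g\in F_{j+1}\setminus K$.
These spaces are mutually orthogonal and $b\calH_K=\calH_{bKb\inv}$.
They span $\calH$.
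Otherwise, since $F$ is Noetherian, there is a maximal $K\leq F_{j+1}$ that has a non-zero rigid vector $v$ in the $G$-invariant complement of their span.
For $g\in F_{j+1}\setminus K$ the vector $P_gv$ is rigid for $\langle K,g\rangle$ and hence vanishes.
Thus $v\in\calH_K$, which is absurd.

Fix $K$, let $N$ be its normalizer in $G$, and let $g\in F_j$.
If $g(\alpha)\notin N$ a.e., then by Lemma~\ref{lem:fixed} the group $g(\alpha)Kg(\alpha)\inv$ differs a.e.\ from any given group.
Hence $P_g=0$ on $\calH_K$.
If $g$ has values in $N$, then Lemma~\ref{lem:linear} applies on $\calH_K$.
So $P_g$ is an orthogonal projection that preserves every $\calH_K$.

It remains to show that $P_g$ commutes with $P_h$, $h\in F_j$, on $\calH_K$ when $g$ has values in $N$.
The space $V(hK)$ of $h$-rigid vectors in $\calH_K$ depends only on $hK$.
If $h\inv h'\in F_{j+1}\setminus K$, then $V(hK)\perp V(h'K)$, because vectors from these spaces satisfy $\langle v,v'\rangle=\langle v,P_{h\inv h'}v'\rangle=0$.
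The operator $g(\alpha)$ maps $V(hK)$ onto $V(g(\alpha)hg(\alpha)\inv K)$.
By Lemma~\ref{lem:fixed}, the latter coset either equals $hK$ a.e.\ or differs a.e.\ from any given coset.
In the first case $g(\alpha)$ commutes with $P_h$ on $\calH_K$.
In the second case $P_gP_h=0$ on $\calH_K$, and $P_hP_g=0$ by taking adjoints.
\end{proof}

In this situation $P_{g_1}\cdots P_{g_l}v$ is rigid for every $g\in\langle g_1,\dots,g_l\rangle\leq F$, and it lies within $\sum_i\|v-P_{g_i}v\|$ of $v$.
Consequently
\begin{equation}\label{eq:dominate}
\lim_\alpha\|g(\alpha)v-v\|\leq2\sum_{i=1}^l\lim_\alpha\|g_i(\alpha)v-v\|\qquad\text{for }g\in\langle g_1,\dots,g_l\rangle.
\end{equation}
It will be essential that the word length of $g$ does not enter.

\section{Measurable multiple recurrence}
In this section $G$ is countable and acts on a standard probability space $(X,\mu)$ by measure-preserving transformations.
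The VIP group $F$ need not be finitely generated.

We consider $\sigma$-algebras modulo null sets, write $X$ for the full $\sigma$-algebra, and call the $G$-invariant ones \emph{factors}.
For $K\subset F$, the functions that are rigid for all members of $K$ form a closed subspace that is stable under composition with Lipschitz maps.
This subspace is therefore $L^2(I(K))$ for a $\sigma$-algebra $I(K)$.
We say that the \emph{chain condition} holds if there is no infinite strictly decreasing sequence of $\sigma$-algebras $I(K)$.
It holds for every action if $F$ is finitely generated.

A factor $Y$ has the \emph{SZ property} if
\[
\lim_{\vec\alpha}\mu\Big(\bigcap_{i=0}^tAS_i(\vec\alpha)\inv\Big)>0
\]
for all $A\in Y$ of positive measure and all $S_0=1,S_1,\dots,S_t\in\Gamma$.
Our aim is to deduce this property for $X$ from the chain condition.

Fix a factor $Y\neq X$.
We write $\E$ for the conditional expectation onto $Y$ and $\mu_x$ for the conditional measures.
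\emph{Independence} of $\sigma$-algebras always means joint conditional independence over $Y$.
We write $f_{\vec\alpha}\approx f'_{\vec\alpha}$ if $\lim_{\vec\alpha}\|f_{\vec\alpha}-f'_{\vec\alpha}\|_2=0$.

\subsection{Multiple mixing}
Let $R\not\subset Y$ be one of the $\sigma$-algebras $I(K)$.
Since $\E$ commutes with $G$, it preserves $L^2(R)$ and agrees there with the conditional expectation onto $R\cap Y$.
A germ $g$ is \emph{rigid on $R$} if all of $L^2(R)$ is $g$-rigid.
It is \emph{mixing on $R$} if $\E(f\cdot g(\alpha)f')\approx0$ whenever $f,f'\in L^\infty(R)$ and $\E f'=0$.
It cannot be both.

Let $\calH_R\subset L^2(X\times_YX)$ be the closed span of the functions $f\otimes f'$ with $f,f'\in L^\infty(R)$ and $\E f=\E f'=0$.
Suppose that the values of $g$ preserve $R$.
Since
\[
\langle f_1\otimes f_2,g(\alpha)(f_3\otimes f_4)\rangle=\int\E(f_1\cdot g(\alpha)f_3)\,\E(f_2\cdot g(\alpha)f_4)\,d\mu,
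\]
$g$ is mixing on $R$ if and only if $P_g=0$ on $\calH_R$.
If $g$ is rigid on $R$, then $P_g=1$ on $\calH_R$.
By Lemma~\ref{lem:linear}, if a.e.\ $D_\beta g$ is mixing on $R$, then so is $g$.

\begin{proposition}\label{prop:mixing}
Let $K$ be the group of germs in $F$ that are rigid on $X$, and suppose that all other members of $F$ are mixing on $X$.
If $g_0,\dots,g_t\in F$ lie in distinct left cosets of $K$ and $f_i\in L^\infty(X)$, then
\[
\E\prod_ig_i(\alpha)f_i\approx\prod_ig_i(\alpha)\E f_i.
\]
\end{proposition}
This is a simpler relative of \cite[Theorem 5.18]{ZK14}.
We will apply it to $R\supset R\cap Y$ and to VIP groups over the stabilizer of $R$.
\begin{proof}
A germ $k\in K$ is not mixing, so $k^\beta\in K$ for a.e.\ $\beta$.
Since $G$ normalizes $K$, formula \eqref{eq:shift} shows that $gK=g'K$ implies $g^\beta K=g'^\beta K$ a.e.
We need two converses.

First, suppose that $g^\beta K=g'^\beta K$ a.e.
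Choose $u$ of maximal level in $g\inv g'K$.
By \eqref{eq:shift} we have $u^\beta\in K$ a.e.
If $u\neq1$, then $u(u^\beta)\inv\in uK$ has a larger level.
Hence $u=1$ and $gK=g'K$.
Second, suppose that $gK=g'^\beta K$ a.e.
Then $gK=g'^{\beta\cup\beta'}K=(g'^\beta)^{\beta'}K=g^{\beta'}K$ for a.e.\ $(\beta,\beta')$.
The first converse now gives $gK=g'K$.

Translating by $g_0(\alpha)\inv$, we may assume that $g_0=1$.
We induct on the weight of $\{g_0,\dots,g_t\}$, for all systems at once.
The case $t=0$ is trivial.
It suffices to show that $\lim_\alpha\int\prod_ig_i(\alpha)f_i=0$ when some $\E f_i$ vanishes.
Indeed, the hypotheses pass to $X\times_YX$, this statement for the functions $f_i\otimes f_i$ gives $\E\prod_ig_i(\alpha)f_i\approx0$, and multilinearity does the rest.
If $f_1,\dots,f_t$ are $Y$-measurable and $\E f_0=0$, then the integral vanishes.
So we may assume that $\E f_{i_0}=0$ for some $i_0\geq1$.

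By the van der Corput lemma we have to show that
\[
\lim_\beta\lim_\alpha\int\prod_{i\geq1}g_i(\alpha)f_i\cdot g_i^\beta(\alpha)g_i(\beta)f_i=0.
\]
Let $J$ be the set of $i\geq1$ with $g_i^\beta K=g_iK$ a.e.
For $i\in J$ we may replace $g_i^\beta$ by $g_i$.
By the two converses, the germs $g_i$, $i\geq1$, and $g_i^\beta$, $i\geq1$, $i\notin J$, lie in distinct cosets for a.e.\ $\beta$.
Translate them by $h\inv$, where $h$ has maximal level among $g_1,\dots,g_t$.
By Lemma~\ref{lem:pet} and the induction hypothesis, the inner limit equals
\[
\lim_\alpha\int\prod_{i\in J}g_i(\alpha)\E(f_i\cdot g_i(\beta)f_i)\prod_{i\geq1,\ i\notin J}g_i(\alpha)\E f_i\cdot g_i(\beta\cup\alpha)\E f_i.
\]
This is zero if $i_0\notin J$.
If $i_0\in J$, then it tends to zero in $\beta$, because $g_{i_0}\notin K$ is mixing.
\end{proof}

\subsection{Homogeneous and primitive extensions}
A probability measure on $\R^{k_1}\times\dots\times\R^{k_n}$ is \emph{homogeneous} if it is carried by a single orbit of its stabilizer in $O(k_1)\times\dots\times O(k_n)$.
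It is then an image of the Haar measure of the stabilizer.
Products of homogeneous measures are homogeneous.

\begin{definition}
A factor $Z\supset Y$ is a \emph{homogeneous extension} if it is generated by $Y$ and a $G$-invariant family $\Phi$ of bounded vector-valued functions such that the joint law of any finitely many members of $\Phi$ under $\mu_x$ is homogeneous for almost every $x$.

It is a \emph{primitive extension} if $Z=Y\vee\bigvee_{b\in G}bR$, where $R=I(K)\not\subset Y$ for a subgroup $K\leq F$, the distinct translates of $R$ are independent, and every member of $F\setminus K$ is mixing on $R$.
\end{definition}

The first notion does not refer to $F$ at all.
In the second, unlike in \cite[\S5.2]{ZK14}, $K$ need not be invariant under conjugation.
To see why we allow this, let $(X_0,T)$ be mixing, and let the Heisenberg group act on $X_0^\Z$ by the shift and by $a=\prod_jT^j$.
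If $n_\alpha\to\infty$ is an IP-system, then $a^{n_\alpha}$ is rigid on one coordinate.
However, every conjugation-invariant group that contains it also contains the mixing germ $\prod_jT^{n_\alpha}$.

\begin{theorem}\label{thm:structure}
Under the chain condition, there is a factor $Z\supsetneq Y$ that is a homogeneous or a primitive extension of $Y$.
\end{theorem}
\begin{proof}
Consider the $\sigma$-algebras $I(K)\not\subset Y$ whose distinct translates are independent.
One of them is $X$.
Let $R$ be a minimal one, $N\leq G$ its stabilizer, and $K$ the group of all germs in $F$ that are rigid on $R$.
Then $R=I(K)$ and $N$ normalizes $K$.
If every member of $F\setminus K$ is mixing on $R$, we have a primitive extension.

Otherwise choose $g\in F\setminus K$ that is not mixing on $R$ and has maximal level $j$.
By independence, germs with values outside $N$ are mixing on $R$, so $g$ has values in $N$.
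All members of $F_{j+1}\setminus K$ are mixing on $R$, so $D_\beta g\in K$ for a.e.\ $\beta$.
By Lemma~\ref{lem:linear}, $P_g$ is a non-zero projection on $\calH_R$.

Call a bounded $R$-measurable function $\phi\colon X\to\R^k$ \emph{$g$-compact} if the function $H_\phi(x,x')=\langle\phi(x),\phi(x')\rangle$ on $X\times_YX$ is $g$-rigid.
This notion depends only on $gK$.
It is preserved by tensor products.
It is also preserved by $\phi\mapsto\phi-\E\phi$, since integrating out a variable commutes with $G$.
Let $R_g\subset R$ be the $\sigma$-algebra generated by the $g$-compact functions.
Their coordinates span an algebra that contains the constants, so this span is dense in $L^2(R_g)$.
For $b\in N$ the function $b\phi$ is $bgb\inv$-compact.
In particular the group $N'=\{b\in N:bgb\inv\in gK\}$ preserves $g$-compactness.

\emph{Step 1: $R_g\not\subset Y$.}
There is $f\in L^\infty(R)$ with $\E f=0$ and $H=P_g(f\otimes f)\neq0$.
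The kernel $H\in\calH_R$ is bounded, symmetric and $g$-rigid.
Regard it as a self-adjoint Hilbert--Schmidt operator on the fibers of $R$ over $R\cap Y$.
Choose a continuous function $\theta\colon\R\to\R$ that vanishes near $0$ and satisfies $\theta(H)H\neq0$.
The fiberwise ranks of $\theta(H)$ are bounded by some $k$.
Choose orthonormal bases of its ranges measurably by the Gram--Schmidt process.
Let $\phi(x)\in\R^k$ be the coordinate vector of $\theta(H)H(x,\cdot)$, padded with zeros.
Then $\phi$ is bounded and non-zero, $\E\phi=0$, and $H_\phi$ is the kernel of $H\theta(H)^2H$.
Compositions of bounded rigid kernels are rigid.
Approximating $\theta^2$ uniformly by polynomials, we see that $H_\phi$ is $g$-rigid.

\emph{Step 2: the $\sigma$-algebras $bR_g$, $b\in G/N'$, are independent.}
Since the $bR$, $b\in G/N$, are independent, it suffices to treat $b_1,\dots,b_n\in N$ from distinct cosets of $N'$.
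Put $g_i=b_igb_i\inv$.
The germs $g_1\inv g_i$ belong to $F_{j+1}$, have values in $N$, and lie in distinct cosets of $K$.
Let $\phi_i$ be $g_i$-compact with $\E\phi_i=0$.
Then
\[
\Big\|\E\bigotimes_i\phi_i\Big\|_2^2=\int\prod_iH_{\phi_i}=\lim_\alpha\int\prod_ig_i(\alpha)H_{\phi_i}
=\lim_\alpha\Big\|\E\bigotimes_i(g_1\inv g_i)(\alpha)\phi_i\Big\|_2^2.
\]
The last limit vanishes by Proposition~\ref{prop:mixing}, applied on $R$ to the group of $N$-valued germs in $F_{j+1}$.
Independence follows by multilinearity and density.

The $\sigma$-algebra $I(\langle K,g\rangle)$ is $N'$-invariant.
It is contained in $R_g$, because its bounded functions are $g$-compact.
Hence its distinct translates are independent.
It is strictly smaller than $R$, as $g\notin K$.
By minimality of $R$,
\begin{equation}\label{eq:ergodic}
\text{every $g$-rigid function in $L^2(R)$ is $Y$-measurable.}
\end{equation}

\emph{Step 3: homogeneity.}
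Let $\phi_1,\dots,\phi_n$ be $g$-compact, and let $\nu=\nu_x$ be their joint law under $\mu_x$.
We show that $\nu$ is homogeneous by an argument in the spirit of Gromov's reconstruction theorem \cite{Gro99}.
Every monomial in the quantities $\langle\phi_i(x_a),\phi_i(x_{a'})\rangle$, $0\leq a<a'\leq q$, is a $g$-rigid function on the $(q+1)$-fold relative power of $X$.
Integrating out $x_1,\dots,x_q$ gives a $g$-rigid $R$-measurable function of $x_0$.
By \eqref{eq:ergodic} this function is $Y$-measurable.

There are countably many monomials, so for almost every $x$ the following holds.
If $v^1,v^2,\dots$ are sampled independently from $\nu$, then the law of the array
\[
\big(\langle v_i^a,v_i^{a'}\rangle\big)_{1\leq i\leq n,\ 0\leq a<a'}
\]
is the same for all $v^0$ in a $\nu$-conull subset of the support.
Let $v^0,w^0$ belong to this subset.
Coupling the two samples over the array, we extend these points to sequences $(v^a)$ and $(w^a)$ in the support of $\nu$ that are equidistributed for $\nu$ and have equal arrays.

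Let $V_i$ be the span of the support of the $i$-th marginal of $\nu$.
Every tail of $(v_i^a)_a$ or $(w_i^a)_a$ spans $V_i$.
Testing against a tail shows that the two sequences satisfy the same linear relations.
It also shows that the resulting linear map $v_i^a\mapsto w_i^a$ is orthogonal on $V_i$.
Extend it by the identity on $V_i^\perp$.
The $n$ maps obtained in this way preserve $\nu$, by equidistribution, and they carry $v^0$ to $w^0$.
Thus $\nu$ is homogeneous.

Finally, let $\Phi$ consist of all $b\phi$ with $b\in G$ and $\phi$ $g$-compact.
Sort a finite subfamily by the cosets $bN'$.
Each part has a homogeneous law by Step 3, and the parts are independent by Step 2.
So $Y$ and $\Phi$ generate a homogeneous extension, which is proper by Step 1.
\end{proof}

\subsection{Lifting recurrence to a homogeneous extension}
The next result uses neither the chain condition nor any mixing.

\begin{proposition}\label{prop:lift-hom}
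If $Y$ has the SZ property, then so does every homogeneous extension $Z$.
\end{proposition}
\begin{proof}
Let $A\in Z$ have positive measure and let $S_0=1,\dots,S_t\in\Gamma_m$.
Choose $\delta>0$ such that $\{\E1_A>2\delta\}$ has positive measure, and take $\kappa=\kappa(\delta,t)$ from Corollary~\ref{cor:haar}.
We can approximate $1_A$ in $L^1$ by functions $\sum_a1_{B_a}\psi_a\circ\phi$.
Here $(B_a)$ is a finite $Y$-measurable partition, the $\psi_a\colon\R^k\to[0,1]$ are continuous, and $\phi$ is a direct sum of members of $\Phi$, rescaled into the unit ball.
Hence there are $f=\psi\circ\phi$ and a set $B\in Y$ of positive measure on which
\[
\E f\geq\delta,\qquad \E|1_A-f|\leq\frac{\kappa}{2(t+1)}.
\]
Take $\calL$ and $Q$ from Corollary~\ref{cor:haar}, and put $B^*=\bigcap_{\gamma\in Q}B\gamma(\vec\alpha)\inv$.

For almost every $x$ the law of $(\gamma(\vec\alpha)\phi)_{\gamma\in Q}$ under $\mu_x$ is homogeneous.
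It is therefore the law of $(u(\gamma)v_\gamma)_\gamma$, where $u$ is Haar distributed in a closed subgroup of $O(k)^Q$.
If $x\in B^*$, then the hypothesis of Corollary~\ref{cor:haar} holds.
Replacing $f$ by $1_A$ in its conclusion costs at most $\kappa/2$.
Thus, for a.e.\ $\vec\alpha$ and almost every $x\in B^*$,
\[
\sum_{(s,\vec\xi)\in\calL}\mu_x\Big(\bigcap_iA\big(s(\vec\alpha)S_i[\vec\xi](\vec\alpha)\big)\inv\Big)\geq\frac\kappa2.
\]
Integrate in $x$, remove $s(\vec\alpha)$ by invariance of $\mu$, and use \eqref{eq:subst}.
This gives
\[
|\calL|\lim_{\vec\alpha}\mu\Big(\bigcap_iAS_i(\vec\alpha)\inv\Big)\geq\frac\kappa2\lim_{\vec\alpha}\mu(B^*)>0.\qedhere
\]
\end{proof}

\subsection{Lifting recurrence to a primitive extension}
Let $Z$ be a primitive extension given by $R=I(K)$.
Let $N$ be the stabilizer of $R$ and $T$ a set of representatives of $G/N$.
Call $(\gamma,b),(\gamma',b')\in\Gamma\times T$ \emph{equivalent} if $b=b'$ and $\gamma bf\approx\gamma'bf$ for all $f\in L^2(R)$.
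Here and below the argument $\vec\alpha$ is suppressed.

\begin{lemma}\label{lem:multi-mixing}
If the pairs $(\gamma_i,b_i)\in\Gamma_m\times T$ are pairwise inequivalent and $f_i\in L^\infty(R)$, then $\E\prod_i\gamma_ib_if_i\approx\prod_i\gamma_ib_i\E f_i$.
\end{lemma}
\begin{proof}
First consider finitely many $g_i\in F$ and $c_i\in G$.
Put $i$ and $k$ into the same class if $c_iN=c_kN$ and $g_i\inv g_k$ is rigid on $c_iR$.
For each class $J$ let $g_J$ be one of the $g_i$, $i\in J$.
We claim that
\begin{equation}\label{eq:classes}
\E\prod_ig_i(\alpha)c_if_i\approx\prod_Jg_J(\alpha)\E\prod_{i\in J}c_if_i.
\end{equation}
By rigidity we can merge the terms of each class, so assume that the classes are singletons.
Group the indices according to a.e.\ equality of the cosets $g_i(\alpha)c_iN$.
Different groups are independent for a.e.\ $\alpha$, so assume that there is only one.
By Lemma~\ref{lem:fixed} all cosets $c_iN$ then agree, and after changing the $f_i$ we have $c_i=c$ for all $i$.
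The germs $c\inv g_1\inv g_ic$ have values in $N$ and lie in distinct cosets of $K$.
Now \eqref{eq:classes} follows from Proposition~\ref{prop:mixing}, applied on $R$ to the $N$-valued germs in $F$.

We prove the lemma by induction on $m$.
For $m=0$ it expresses the independence of the $b_iR$.
Otherwise write $\gamma_i=w_i[\{m\}]\gamma_i'$.
Fix $\alpha_1,\dots,\alpha_{m-1}$, and apply \eqref{eq:classes} in $\alpha_m$ with $g_i=w_i$ and $c_i=\gamma_i'b_i$.
The classes are the same for a.e.\ $(\alpha_1,\dots,\alpha_{m-1})$.
Within a class the pairs $(\gamma_i',b_i)$ are pairwise inequivalent, since otherwise rigidity would make two of the $(\gamma_i,b_i)$ equivalent.
So the induction hypothesis applies to each factor on the right of \eqref{eq:classes}.
\end{proof}

\begin{proposition}\label{prop:lift-prim}
If $Y$ has the SZ property, then so does every primitive extension $Z$.
\end{proposition}
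\begin{proof}
Let $A\in Z$ have positive measure and let $S_0=1,\dots,S_t\in\Gamma$.
By martingale convergence there are distinct $b_1,\dots,b_n\in T$, sets $C_1,\dots,C_n\in R$, a number $\delta>0$, and a set $B\in Y$ of positive measure such that the set $C$ with $1_C=\prod_ab_a1_{C_a}$ satisfies
\[
\E1_C\geq\delta,\qquad \E1_{C\setminus A}\leq\frac{\E1_C}{2(t+1)}\qquad\text{on }B.
\]
Let $\Pi$ be the product of the functions $S_ib_a\E1_{C_a}$ over one representative of each equivalence class of the pairs $(S_i,b_a)$.
Let $\Pi_i$ be the part of this product that comes from the classes containing none of $(S_i,b_1),\dots,(S_i,b_n)$.
Since $\E1_C=\prod_ab_a\E1_{C_a}$, we have
\[
\Pi\approx\Pi_i\cdot S_i\E1_C,\qquad \Pi\geq\prod_iS_i\E1_C.
\]
Equivalent pairs give asymptotically equal indicator functions, so Lemma~\ref{lem:multi-mixing} yields
\[
\E\prod_kS_k1_C\approx\Pi,\qquad \E\Big(S_i1_{C\setminus A}\prod_kS_k1_C\Big)\approx\Pi_i\cdot S_i\E1_{C\setminus A}.
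\]
For the second relation, first discard the classes of the pairs $(S_i,b_a)$, which is allowed because $C\setminus A\subset C$.
Then approximate $1_{C\setminus A}$ in $L^2$ by sums of finite products $u\prod_{b\in T}bf_b$ with $u\in L^\infty(Y)$ and $f_b\in L^\infty(R)$.
No pair $(S_i,b)$ belongs to one of the remaining classes, so the lemma applies to each product.

Integrating over $B^*=\bigcap_iBS_i\inv\in Y$, we obtain
\begin{align*}
\lim_{\vec\alpha}\mu\Big(\bigcap_iAS_i\inv\Big)
&\geq\lim_{\vec\alpha}\int_{B^*}\Big(\Pi-\sum_i\Pi_i\cdot S_i\E1_{C\setminus A}\Big)\\
&\geq\frac12\lim_{\vec\alpha}\int_{B^*}\Pi\geq\frac{\delta^{t+1}}2\lim_{\vec\alpha}\mu(B^*)>0.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:chain}
Let $F$ be any VIP group over a countable nilpotent group $G$, and let $G$ act on a standard probability space $(X,\mu)$ by measure-preserving transformations.
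If the chain condition holds, then $X$ has the SZ property.
\end{theorem}
\begin{proof}
The trivial factor has the SZ property, and the property passes to the join of a chain of factors.
Indeed, let $A$ be a set of positive measure in the join.
Some factor $Y$ of the chain contains a set $B$ of positive measure on which $\E(1_A|Y)\geq1-\frac1{2(t+1)}$, and then $\mu(\bigcap_iAS_i\inv)\geq\frac12\mu(\bigcap_iBS_i\inv)$.
By Zorn's lemma there is a maximal factor with the SZ property.
It equals $X$ by Theorem~\ref{thm:structure} and Propositions \ref{prop:lift-hom} and \ref{prop:lift-prim}.
\end{proof}

\section{Uniform multiple recurrence}
In this section we show that limits of FVIP systems of bounded degree and Hirsch length satisfy the chain condition, and we deduce the main theorem.

We use the following facts about a subgroup $H$ of a finitely generated nilpotent group, see \cite{LR04}.
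The group $H$ is finitely generated.
It has finite index in every larger subgroup of the same Hirsch length.
The elements with a positive power in $H$ form a subgroup $\sqrt H$, and $[\sqrt H:H]<\infty$.

\subsection{The limit system}\label{sec:limit}
For each $k\geq1$ suppose that we are given an idempotent $p_k$, an FVIP group $F^k$ over $G^k$ of degree at most $d$ and Hirsch length at most $r$, germs $S_1^k,\dots,S_t^k\in F^k$, and a measurable set $A_k$ in a probability-preserving $G^k$-space $(X_k,\mu_k)$.

Fix a non-principal ultrafilter on the indices $k$.
Repeat the construction of \S\ref{sec:expr} with functions of $(k,\alpha_1,\dots,\alpha_n)$ that take values in $G^k$ and $F^k$.
The variable $k$ is outermost, and the $\alpha_i$ then run along $p_k$.
We keep the notation $\bG,\bF$, and \eqref{eq:rules} remains valid.
The given germs define $S_1,\dots,S_t\in\bF^{(0)}$.
Put
\begin{align*}
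G^*(n)&=\big\langle S_i[\xi]:1\leq i\leq t,\ \xi\subset[n]\big\rangle,\\
F^*(n)&=\big\langle bS_i^{[\eta]}b\inv:1\leq i\leq t,\ \eta\subset[n],\ b\in G^*(n)\big\rangle,
\end{align*}
and let $G^*$ and $F^*$ be the unions over $n$.
The countable group $G^*$ inherits a filtration of length $d$.

Identify $g\in F^*$ with the germ of $\xi\mapsto g[\xi]\in G^*$ along a fixed idempotent $p$.
Its shift by $\eta$ is $g^{[\eta]}$.
By \eqref{eq:shift} this shift lies in $F^*$ when $\min\eta$ is large.
By \eqref{eq:rules}, $F^*$ is a VIP group over $G^*$ with the subgroups $F^*\cap\bF_j$.
Each $F^*(n)$ is finitely generated, because it lies in the nilpotent group generated by the finitely many constants $S_i[\xi]$ and germs $S_i^{[\eta]}$, $\xi,\eta\subset[n]$.
The group $F^*$ need not be finitely generated.

Let $G^*$ act on $X^*=\{0,1\}^{G^*}$ by $(\omega b)(\gamma)=\omega(b\gamma)$.
For a function $f$ of finitely many coordinates put
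\[
f_{k,\vec\alpha}(x)=f\big((1_{A_k}(x\gamma(k,\vec\alpha)))_\gamma\big),\qquad \int f\,d\mu^*=\lim_k\lim_{\vec\alpha}\int f_{k,\vec\alpha}\,d\mu_k.
\]
This defines an invariant probability measure $\mu^*$.
The set $A^*=\{\omega:\omega(1)=1\}$ has measure $\lim_k\mu_k(A_k)$.
By \eqref{eq:subst}, for every $\xi\in\Fin$,
\begin{equation}\label{eq:limit}
\mu^*\Big(A^*\cap\bigcap_iA^*S_i[\xi]\inv\Big)=\lim_k\lim_\alpha\mu_k\Big(A_k\cap\bigcap_iA_kS_i^k(\alpha)\inv\Big).
\end{equation}

\begin{proposition}\label{prop:limit-chain}
The VIP group $F^*$ and the system $X^*$ satisfy the chain condition.
\end{proposition}
\begin{proof}
Suppose that $g,g_1,\dots,g_l\in F^*$ satisfy $g(k,\vec\alpha)\in\langle g_1(k,\vec\alpha),\dots,g_l(k,\vec\alpha)\rangle$ for a.e.\ $(k,\vec\alpha)$.
Let $f$ depend on finitely many coordinates.
For large $\min\xi$ we have
\[
\|g[\xi]f-f\|_2=\lim_k\lim_{\vec\alpha}\lim_\alpha\|g(k,\vec\alpha)(\alpha)f_{k,\vec\alpha}-f_{k,\vec\alpha}\|_2,
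\]
and likewise for the $g_i$.
Applying \eqref{eq:dominate} in $L^2(X_k)$ gives
\[
\lim_\xi\|g[\xi]f-f\|_2\leq2\sum_i\lim_\xi\|g_i[\xi]f-f\|_2.
\]
By density this holds for all $f\in L^2(X^*)$.
Therefore
\begin{equation}\label{eq:inclusion}
I(\{g_1,\dots,g_l\})\subset I(\{g\}).
\end{equation}

It suffices to show that every set $K\subset F^*$ has a finite subset with the same $\sigma$-algebra $I(K)$.
For a finite set $E\subset K$, the Hirsch length of
\[
H(k,\vec\alpha)=\langle e(k,\vec\alpha):e\in E\rangle\leq F^k
\]
is a.e.\ equal to a constant in $\{0,\dots,r\}$.
Choose $E$ that maximizes this constant, and $n$ with $E\subset F^*(n)$.
Then $H$ depends only on $(k,\alpha_1,\dots,\alpha_n)$.

Let $g\in K$.
By maximality, $g(k,\vec\alpha)\in\sqrt H$ a.e.
Since $[\sqrt H:H]$ is finite, for a.e.\ $(k,\alpha_1,\dots,\alpha_n)$ a single left coset of $H$ contains $g(k,\vec\alpha)$ for a.e.\ choice of the later variables.
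Write $g$ as a word in the generators of $F^*$.
This expresses $g(k,\vec\alpha)$ by a word of the kind considered in Lemma~\ref{lem:constant}.
Replacing every $\alpha_i$, $i>n$, by $\emptyset$ in this word gives an element $g'\in F^*(n)$.
Apply Lemma~\ref{lem:constant} to these variables one at a time, beginning with the last.
It shows that $g'(k,\vec\alpha)\in g(k,\vec\alpha)H$ a.e.
By \eqref{eq:inclusion},
\[
I(E\cup\{g\})=I(E\cup\{g'\}).
\]
The elements $g'$, $g\in K$, generate a subgroup of the finitely generated nilpotent group $F^*(n)$.
Finitely many of them, say $g_1',\dots,g_l'$, already generate it.
Hence $I(K)=I(E\cup\{g_1,\dots,g_l\})$.
\end{proof}

\subsection{The uniform bound}
We can now prove the main result.

\begin{theorem}\label{thm:main}
For all $\delta>0$ and all positive integers $t,m,d,r$ there is $c=c(\delta,t,m,d,r)>0$ with the following property.
Let $p$ be any idempotent ultrafilter, $G$ a nilpotent group, and $F$ an FVIP group over $G$ of degree at most $d$ and Hirsch length at most $r$.
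Let $G$ act on an arbitrary probability space $(X,\mu)$ by measure-preserving transformations, and let $\mu(A)\geq\delta$.
Then all polynomial expressions $S_0,\dots,S_t\in\Gamma_m$ satisfy
\[
\lim_{\vec\alpha}\mu\Big(\bigcap_{i=0}^tAS_i(\vec\alpha)\inv\Big)>c.
\]
In particular, if $F$ is an FVIP group in the sense of \cite{ZK14} with these bounds and $S_i\in F^{\otimes m}$, then every IP-ring has a sub-IP-ring on which this measure exceeds $c$ for all $\alpha_1<\dots<\alpha_m$.
\end{theorem}
\begin{proof}
Let $m=1$.
Multiplying on the left by $S_0\inv$, we may assume that $S_0=1$.
If no constant works, then there are data as in \S\ref{sec:limit} with $\mu_k(A_k)\geq\delta$ for which the right-hand side of \eqref{eq:limit} vanishes.
Since $\mu^*(A^*)\geq\delta$, this contradicts Theorem~\ref{thm:chain} and Proposition~\ref{prop:limit-chain}.

For $m>1$ write $S_i=w_i[\{m\}]S_i'$.
By induction, the set $A'=\bigcap_iAS_i'(\alpha_1,\dots,\alpha_{m-1})\inv$ has measure greater than $c'=c(\delta,t,m-1,d,r)$ for a.e.\ $(\alpha_1,\dots,\alpha_{m-1})$.
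Moreover
\[
\bigcap_iAS_i(\vec\alpha)\inv\supset\bigcap_iA'\,w_i(\alpha_1,\dots,\alpha_{m-1})(\alpha_m)\inv.
\]
So we can take $c=\frac12c(c',t,1,d,r)$.

For the last assertion, color the increasing $m$-tuples according to whether the measure exceeds $c$.
By the Milliken--Taylor theorem \cite{Mil75,Tay76}, all increasing tuples from some sub-IP-ring have the same color.
An idempotent that contains this sub-IP-ring shows that it is the desired color.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Let $n_\alpha=\sum_{i\in\alpha}n_i$ for a sequence $(n_i)$ in $\Z^m$, and let $D\geq1$ bound the degrees of the $q_{i,j}$.
On some IP-ring the maps $\alpha\mapsto q_{i,j}(n_\alpha)$ lie in an FVIP group $M$ of integer-valued maps of degree at most $D$, whose rank is bounded independently of $(n_i)$.
For ordinary polynomials we can take all maps $q(n_\alpha)$, where $q$ is an integer-valued polynomial of degree at most $D$ with $q(0)=0$.
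The rank is then less than $\binom{m+D}D$.
For admissible generalized polynomials, $M$ is provided by \cite[Theorem 4.28]{ZK14}, a form of \cite[Theorem 2.8]{BHM06}.
The proof in \cite[\S4.4]{ZK14} starts with the $m$ coordinates of $n_\alpha$ and takes one step for each sum, product or rounding in the formulas for the $q_{i,j}$.
The number of generators after a step is bounded in terms of the degrees and the numbers of generators before it.
This gives the bound on the rank.

Equip $G=\langle T_1,\dots,T_l\rangle$ with the filtration in which each term of the lower central series is repeated $D$ times.
Its length is at most $sD$.
The $G$-conjugates of the maps $\alpha\mapsto T_i^{u(\alpha)}$, $u\in M$, generate a VIP group $F$, by \cite[Corollary 2.9]{ZK14} and \eqref{eq:shift}.
This group lies in a nilpotent group of class at most $s$ with $l(1+\operatorname{rank}M)$ generators.
So it is finitely generated and has bounded Hirsch length.
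Theorem~\ref{thm:main}, for an idempotent that contains the IP-ring, now provides $\alpha$ such that $n_\alpha$ belongs to the set in question.
\end{proof}

The Furstenberg correspondence principle turns Theorem~\ref{thm:intro} into a combinatorial statement.
Here $d^*$ denotes upper Banach density with respect to right F\o lner sequences.

\begin{corollary}
Let $\delta$, $s$, $q_{i,j}$ and $c$ be as in Theorem~\ref{thm:intro}.
Let $G$ be a countable nilpotent group of class at most $s$, let $T_1,\dots,T_l\in G$, and let $E\subset G$ satisfy $d^*(E)\geq\delta$.
Then the set
\[
\Big\{n\in\Z^m:d^*\Big(E\cap\bigcap_{j=1}^tE\big(T_1^{q_{1,j}(n)}\cdots T_l^{q_{l,j}(n)}\big)\inv\Big)>c\Big\}
\]
is IP*.
\end{corollary}

\end{document}
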